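# On the largest eigenvalue of random hypergraphs: Delocalization thresholds and asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a $k$-uniform hypergraph $H$ and $p>1$, the $p$-spectral radius is
$$\lambda_p(H):=\max_{\|x\|_p=1}\ k\sum_{e\in H}\prod_{v\in e}x_v .$$
It is the largest eigenvalue of the adjacency tensor when $p=k$, and a multiple of its injective norm when $p=2$. This article studies the binomial random hypergraph with $k\ge3$, mean degree $d$ and maximum degree $\Delta$. We show that $\lambda_k=(1+o(1))\max\{d,\Delta^{1/k}\}$ whenever $\Delta\to\infty$. For every $p>1$ we find the density at which the maximizing vector becomes asymptotically constant, sharply for $p\ge k$ and up to a constant factor for $p<k$. Above this threshold, $\lambda_p$ is asymptotically normal. These results are the hypergraph counterparts of theorems of Krivelevich and Sudakov and of Füredi and Komlós. The proofs analyze the fixed points of a nonlinear power method, including in the range $p<k$, where the optimization problem is not concave.

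## 1 Introduction

### 1.1 Problem statement and motivation

For a $k$-uniform hypergraph $H$ on $[n]$, write $x^e:=\prod_{v\in e}x_v$ and
$$P(x):=\sum_{e\in H}x^e,\qquad \lambda_p(H):=\max_{\|x\|_p=1}kP(x).$$
The quantity $\rho(H):=\lambda_k(H)$ is the spectral radius of the adjacency tensor [CD12]. The case $p=2$ goes back to Friedman and Wigderson [FW95]. General $p$ was introduced for extremal problems in [KLM14] and developed in [Nik14].

Let $H$ contain each $k$-set independently with probability $q\le1/2$, and put $d:=\binom{n-1}{k-1}q$. How large is $\lambda_p(H)$, how does it fluctuate, and what does the maximizer look like?

For graphs and $p=2$ the answers are classical. Füredi and Komlós [FK81] proved asymptotic normality for constant $q$, and this was extended to sparse graphs in [EKYY13]. Krivelevich and Sudakov [KS03] showed that the largest eigenvalue is $(1+o(1))\max\{d,\sqrt\Delta\}$. Dhara, Mukherjee and Ramanan [DMR] gave a non-spectral proof of asymptotic normality, valid for $r\to p$ norms of nonnegative matrices with $p\le r$. They bound the maximizer entrywise using its fixed point equation, and then approximate the norm by one step of Boyd's power method [Boy74]. This is the idea that we use.

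Much less is known for $k\ge3$. First-order asymptotics for constant $q$ appear in [Nik14], and $\rho\sim d$ is immediate from the degrees when $d\gg\log n$. Cooper [Coo20] studied the problem of describing the spectrum of a random hypergraph. The closest recent works are those of Zhou and Zhu [ZZ21, ZZ26] and Lucca and Pesenti [LP26], which bound the Euclidean injective norm of the *centered* tensor, and [Sp26], which treats its spectrum. We do not claim the first-order behavior of $\lambda_2$ as new. To our knowledge, however, there has been no analogue for $k\ge3$ of the theorem of [KS03], and no limit law for $\lambda_p$.

### 1.2 Our contributions

**(1) The spectral radius.** Theorem 2.1 determines $\rho(H)$ to first order whenever the maximum degree diverges.

**(2) The maximizing vector.** Theorem 2.2 locates, for every $p>1$, the threshold above which the maximizer is asymptotically constant. The comparison of extreme coordinates in [DMR] needs a subhomogeneous fixed point map and nearly equal degrees. The first requirement fails for $p<k$, and the second fails near the threshold for $p=k$.

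**(3) Asymptotic normality.** Theorem 2.3 gives a central limit theorem above this threshold. It also identifies a shift of constant order in the centering.

We do not find the constant in the threshold for $p<k$, or the limit law below the threshold.

### 1.3 Notation and organization

Throughout, $k\ge3$ and $p>1$ are fixed. Let $m$ be the number of edges, $\mathbf d=(d_v)$ the degree vector, and $\bar d:=km/n$. Let $\Delta_l$ be the largest number of edges containing a given $l$-set, so $\Delta=\Delta_1$. Put $D_l:=qn^{k-l}$. Let $A_{uv}$ be the number of edges containing both $u$ and $v$, with $A_{vv}=0$.

Write $\|x\|_{(t)}:=(n^{-1}\sum_v|x_v|^t)^{1/t}$ and
$$\bar\lambda:=n^{k/p-1}\lambda_p(H)=\max\Big\{\frac knP(x):\|x\|_{(p)}=1\Big\}.$$
A *maximizer* is a nonnegative vector attaining this last maximum. Constants $C,c>0$ may depend on all fixed parameters. We write *whp* for probability $1-o(1)$, and *w.p.p.* (with polynomial probability) for probability at least $1-n^{-c}$.

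Sections 2 and 3 state the results and outline the proofs, and Section 4 collects preliminaries. Sections 5 and 6 treat the maximizer for $p\ge k$ and $p<k$. Sections 7 and 8 prove Theorem 2.3. Section 9 treats densities below the threshold.

## 2 Main results

### 2.1 The spectral radius

**Theorem 2.1.** If $d\ge n^{-o(1)}$, then $\rho(H)=(1+o_{\mathbb P}(1))\max\{d,\Delta^{1/k}\}$.

The hypothesis is equivalent to $\Delta\to\infty$ in probability.

### 2.2 The maximizing vector

Put $\ell_n:=\log n/\log\log n$, and define $d_*$ as follows.

| Range of $p$ | $d_*$ | Competing structure |
|---|---|---|
| $1<p<\frac k{k-1}$ | $n^{(k-1)(2-p)}$ | edges through a $(k-1)$-set |
| $p=\frac k{k-1}$ | $n^{k-2}\ell_n^{1/k}$ | a $(k-1)$-set of largest codegree |
| $\frac k{k-1}<p\le k-1$ | $n^{k/p-1}$ | a single edge |
| $k-1<p<k$ | $n^{(k-p)/(k-1)}$ | edges through a vertex |
| $p=k$ | $\big(\frac k{k-1}\ell_n\big)^{1/k}$ | a vertex of largest degree |

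For $p<k$, the exponent of $n$ is the largest of $(k-1)(2-p)$, $k/p-1$ and $(k-p)/(k-1)$.

Let $C_0=C_0(k,p)$ be sufficiently large, and fix any $\varepsilon\in(0,1)$. We call $H$ *supercritical* if
$$d\ge C_0d_*\ \ (p<k),\qquad d\ge(1+\varepsilon)d_*\ \ (p=k),\qquad d\to\infty\ \ (p>k).$$
We call it *subcritical* if $1\le d\le d_*/C_0$ (for $p<k$) or $1\le d\le(1-\varepsilon)d_*$ (for $p=k$).

**Theorem 2.2.**

(a) Let $H$ be supercritical, and fix $t\ge1$ and $\eta>0$. Then w.p.p. $|\bar\lambda/d-1|\le\eta$ and every maximizer satisfies $\|x-\mathbf1\|_{(t)}\le\eta$. The exponent in the probability bound does not depend on $t$ or $\eta$. If also $d\ge\log^4n$, then whp every maximizer satisfies $\|x-\mathbf1\|_\infty\le\eta$.

(b) Let $H$ be subcritical. Then whp $\bar\lambda\ge(1+c)d$, and every maximizer satisfies $\|x-\mathbf1\|_{(p)}\ge c$.

### 2.3 Asymptotic normality

**Theorem 2.3.** Let $H$ be supercritical, let $a_n$ be a median of $\bar\lambda$, and put $\sigma_n^2:=kd(1-q)/n$. Then
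$$\frac{\bar\lambda-a_n}{\sigma_n}\xrightarrow{d}\mathrm{Normal}(0,1).\tag{2.1}$$
If also $d\ge\log^4n$, then
$$\bar\lambda=\bar d+\frac{k(1-q)}{2(p-1)}+o_{\mathbb P}(1).\tag{2.2}$$
In particular, when $d\ge cn$ one may take $a_n=d+\frac{k(1-q)}{2(p-1)}$ in (2.1).

**Remark 2.4.** Setting $k=p=2$ in these formulas gives the shift $1-q$ and the variance $2q(1-q)$ of [FK81].

### 2.4 A special case: the injective norm

For $p=2$ we have $d_*=n^{k/2-1}$. Thus the injective norm of the adjacency tensor is asymptotically normal once the expected number of edges exceeds $Cn^{k/2}$. In the same range, every entry of a nonnegative unit maximizer is $(1+o(1))n^{-1/2}$. The latter statement fails below $cn^{k/2}$ edges.

## 3 Proof outline

**Step 1: Bounding the maximizer.** For $p>k$, the fixed point equation bounds the moments of $x$ by those of the degrees. For $p=k$, we construct a supersolution $w$ that absorbs the vertices of high degree, and we bound $x/w$. For $p<k$, we first exclude localized competitors by counting edges. A bounded number of applications of the fixed point equation then removes all remaining exceptional coordinates.

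**Step 2: Approximating the eigenvalue.** Near $\mathbf1$ the problem is quadratic to leading order. One step of the power method solves this quadratic problem and gives (2.2).

**Step 3: Establishing asymptotic normality.** By Step 1, adding an edge increases $\bar\lambda$ by about $k/n$. A Poincaré inequality then reduces (2.1) to the central limit theorem for $m$.

## 4 Preliminaries

### 4.1 The nonlinear power method

Put $P_v(x):=\sum_{e\ni v}x^{e\setminus v}$. By Lagrange multipliers, every maximizer satisfies
$$\bar\lambda\,x_v^{p-1}=P_v(x),\qquad v\in[n].\tag{4.1}$$
So it is a fixed point of the map sending $x$ to $(P_v(x)^{1/(p-1)})_v$, normalized. This is the tensor form of Boyd's iteration. Its first iterate from $\mathbf1$ is the vector $x^{(1)}$ with entries proportional to $d_v^{1/(p-1)}$.

Testing with $\mathbf1$ gives $\bar\lambda\ge\bar d$. For $p\ge k$, the AM–GM inequality gives $\bar\lambda\le\Delta$. The function $\rho$ is monotone and subadditive in the edge set. On a vertex-disjoint union it equals the maximum over the parts.

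### 4.2 Counting edges

We repeatedly use the bound
$$\mathbb P(X\ge t)\le(e\,\mathbb EX/t)^t\tag{4.2}$$
for binomial $X$. Let $e(S_1,\dots,S_k)$ count the ordered edges in $S_1\times\dots\times S_k$. For sizes $1\le s_1\le\dots\le s_k$, put $E_l:=D_l\,s_1\cdots s_l$. Finally, put $\kappa(S):=1+d\sqrt{|S|/n}$.

**Lemma 4.1.** Fix $t\ge1$ and $\gamma>0$. The following hold with probability $1-O(n^{-1/2})$.

(a) If $d\ge1$, then $\bar d=d+O(\sqrt d)$ and $\|\mathbf d\|_{(t)}\le Cd$. Moreover, for all $K>0$ and $b\in[0,K]^n$,
$$\frac knP(b)\le d\|b\|_{(1)}^k+CK^k\sqrt d .$$

(b) For all sets of sizes $s_1\le\dots\le s_k$ and all $1\le l\le k$, we have $e(S_1,\dots,S_k)\le C(E_l+s_l\log n)$. If $E_l\le n^{-\gamma}s_l$, then $e(S_1,\dots,S_k)\le Cs_l$.

(c) For every $S$, at most $C\kappa(S)|S|$ edges have two or more vertices in $S$.

*Proof.* (a) The polynomial $P-\mathbb EP$ is multilinear, so its extreme values on $[0,1]^n$ occur at corners. Bernstein's inequality and a union bound over $2^n$ corners bound these by $Cn\sqrt d$. Maclaurin's inequality gives $\frac kn\mathbb EP(b)\le d\|b\|_{(1)}^k$. The bound on $\mathbf d$ follows from Chernoff's bound if $d\ge\log^2n$. Otherwise use Chebyshev's inequality, since $\operatorname{Var}\sum_vd_v^t\le n(\log n)^C$.

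(b) The number of edges having distinct vertices in $S_1,\dots,S_l$ is binomial with mean at most $E_l$. It is at least $e(S_1,\dots,S_k)/k!$. There are at most $n^{ks_l}$ choices of $S_1,\dots,S_l$ with the given sizes. Apply (4.2).

(c) For $|S|=s$ the mean is at most $kds^2/n$. By (4.2), the failure probability is at most $(e^{-1}\sqrt{s/n})^{Cs}$. Sum over the at most $(en/s)^s$ sets and over $s$. ∎

We will also use the following elementary inequality:
$$z^p-1-p(z-1)\ge c_\eta(1+z^p)\qquad\text{for }z\ge0,\ |z-1|>\eta.\tag{4.3}$$
The left side is nonnegative for all $z\ge0$. Its average over the entries of a maximizer is $p(1-\|x\|_{(1)})$.

**Lemma 4.2.** Suppose $d\to\infty$, Lemma 4.1(a) holds, and a maximizer has $\|x\|_{(s)}\le C$ for some $s\ge p+1$. Then $\bar\lambda\sim d$, and $\|x-\mathbf1\|_{(t)}\to0$ for $t<s$.

*Proof.* Let $K:=d^{1/(4k)}$ and $b:=x1\{x\le K\}$. By (4.1),
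$$P(x)-P(b)\le\sum_{x_v>K}x_vP_v(x)=\bar\lambda\sum_{x_v>K}x_v^p\le Cn\bar\lambda/K.$$
Hence $(1-o(1))\bar\lambda\le d\|x\|_{(1)}^k+o(d)$. Since $\bar\lambda\ge\bar d$ and $\|x\|_{(1)}\le1$, we obtain $\bar\lambda\sim d$ and $\|x\|_{(1)}\to1$. Now use (4.3) and Hölder's inequality. ∎

## 5 The maximizer for $p\ge k$

By Lemma 4.2, the first assertion of Theorem 2.2(a) follows from bounds on all moments of $x$.

### 5.1 Moments for $p>k$

Let $s>p$. Multiply (4.1) by $x_v^{s-p+1}$, sum over $v$, and apply AM–GM on each edge. This gives $\bar\lambda\sum_vx_v^s\le\sum_vd_vx_v^{s-p+k}$. By Hölder's inequality,
$$\bar\lambda\|x\|_{(s)}^{p-k}\le\|\mathbf d\|_{(s/(p-k))}\le Cd.$$
Thus $\|x\|_{(s)}\le C$.

### 5.2 The spectral radius of small sets

**Lemma 5.1.** Assume Lemma 4.1(c), and let $S\subseteq[n]$.

(a) If $H'\subseteq H[S]$ has maximum degree at most $D$, then $\rho(H')\le C\kappa(S)^{1-1/k}D^{1/k}$.

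(b) If $d_v\le D$ for all $v\in S$, then the restriction of $A$ to $S$ has operator norm at most $C\sqrt{\kappa(S)D}$.

*Proof.* Apply Lemma 4.1(c) to subsets of $S$, each time placing last a vertex in the fewest counted edges. This orders $S$ so that each vertex lies in at most $C\kappa(S)$ edges containing an earlier vertex of $S$. If $v$ is the first vertex of $e\subseteq S$, then for $\theta>0$,
$$kx^e\le\theta^{1-k}x_v^k+\theta\sum_{u\in e\setminus v}x_u^k.\tag{5.1}$$
So $\rho(H')\le D\theta^{1-k}+C\kappa(S)\theta$. Optimize over $\theta$. Part (b) follows in the same way from $2x_ux_v\le\theta^{-1}x_v^2+\theta x_u^2$. ∎

Fix $\eta\in(0,1/4)$ and an integer $R\ge2$. Let $B:=\{v:d_v>(1+\eta)d\}$, and let $B_i$ be the set of vertices within distance $i$ of $B$. A *cluster* is a connected component of $B_R$, where two vertices are adjacent if they share an edge of $H$.

**Lemma 5.2.** Let $d\le\log^4n$. With probability $1-O(n^{-1/4})$, we have $\Delta\le C\max\{d,\log n\}$ and
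$$|B_R|\le Cne^{-cd}+n^{2/3},$$
so that $\kappa(B_R)=O(1)$. If also $d\ge(\log n)^{1/(k+1)}$, each cluster contains at most $\log n$ vertices of $B$.

*Proof.* The bound on $\Delta$ follows from (4.2). Counting paths of length at most $R$ and using Chernoff's bound gives $\mathbb E|B_R|\le Cne^{-cd}$. Changing one edge affects membership in $B_R$ only within distance $R$ of that edge. Hence $\operatorname{Var}|B_R|\le n(\log n)^C$ by the Efron–Stein inequality, and Chebyshev's inequality applies.

The expected number of connected subhypergraphs with $s$ edges is at most
$$n\,(C(1+d))^s.\tag{5.2}$$
If a cluster contains $t=\lceil\log n\rceil$ vertices of $B$, then some $t$ vertices of $B$ lie in a connected subhypergraph with at most $(2R+1)t$ edges. Given these edges, the degree sum of the $t$ vertices exceeds $(1+\eta)dt$ with probability at most $e^{-cdt}$. A union bound using (5.2) finishes the proof. ∎

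For $n^{-o(1)}\le d\le\sqrt{\log n}$, define $\Delta_0>d$ by $\Delta_0\log(\Delta_0/d)=\log n$. Then $\Delta_0\to\infty$ and $\Delta_0/d\to\infty$. For fixed $\delta>0$,
$$\Delta\le(1+\delta)\Delta_0\ \text{ w.p.p.},\qquad\Delta\ge(1-\delta)\Delta_0\ \text{ whp}.\tag{5.3}$$
The first bound follows from (4.2). For the second, count for each $v\le n/2$ the edges at $v$ whose other vertices exceed $n/2$. These counts are independent, and each is at least $(1-\delta)\Delta_0$ with probability at least $n^{-1+\delta-o(1)}$.

Direct substitution shows that
$$\Delta_0^{1/k}\le\frac d{1+\varepsilon/2}\ \text{ if }d\ge(1+\varepsilon)d_*,\qquad\Delta_0^{1/k}\ge(1+\tfrac\varepsilon2)d\ \text{ if }1\le d\le(1-\varepsilon)d_*.\tag{5.4}$$

The decomposition in the next proof follows the approach of [KS03].

**Proposition 5.3.** Theorem 2.1 holds. Moreover, let $p=k$ and $d\ge(1+\varepsilon)d_*$. Then there are $\delta_1,\varepsilon_1>0$, depending only on $k$ and $\varepsilon$, such that w.p.p.
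$$\rho(H[S])\le(1-\varepsilon_1)d\qquad\text{for all }|S|\le\delta_1n.\tag{5.5}$$

*Proof.* We have $\rho\ge\bar d=(1+o_{\mathbb P}(1))d$. Giving weight $1$ to a vertex of degree $\Delta$ and weight $\Delta^{-1/k}$ to its neighbors shows that $\rho\ge\Delta^{1/k}$.

If $d>\log^4n$, then $\Delta\sim d$. Both upper bounds follow, using Lemma 5.1(a) for (5.5).

Otherwise, let $H_0$ consist of the edges avoiding $B_1$. All other edges lie inside $B_2$. We have
$$\rho(H_0)\le(1+\eta)d,\qquad\rho(H_0[S])\le C\kappa(S)^{1-1/k}d^{1/k}.\tag{5.6}$$
If $d>\sqrt{\log n}$, Lemmas 5.1 and 5.2 give $\rho(H\setminus H_0)\le C\Delta^{1/k}=o(d)$. Both upper bounds follow again.

Now let $d\le\sqrt{\log n}$. Fix a small $\delta>0$, and call $v$ a *hub* if $d_v>\delta\Delta_0$. Hubs lie in $B$. Two facts hold with probability $1-O(n^{-1/2})$.

- For a large constant $t$, no vertex has $t$ hubs within distance two. Indeed, such hubs lie in a connected subhypergraph with at most $2t$ edges, and they meet at least $t\delta\Delta_0/(2k)$ further edges. By (4.2), the latter has probability at most $n^{-t\delta/(2k)+o(1)}$. Now use (5.2).
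- No connected subhypergraph with at most six edges has two independent cycles in its vertex–edge incidence graph. The expected number of these is at most $n^{-1+o(1)}$.

Call an edge *clean* if it contains a hub, and none of its other vertices is a hub or lies in another edge containing a hub. By the second fact, at most two edges at a hub $h$ fail to be clean because of any one other hub. At most two fail because they meet each other outside $h$. So $h$ lies in at most $2t+2$ edges that are not clean.

The clean edges form a hypergraph $H_2$ consisting of disjoint stars, whose edges meet only at their centers. By (5.1), $\rho(H_2)\le\Delta^{1/k}$. Also, $H_2$ is vertex-disjoint from $H_0$. The remaining edges lie inside $B_2$ and have maximum degree at most $\delta\Delta_0$. Therefore, for every $S$,
$$\rho(H[S])\le\max\{\rho(H_0[S]),\Delta^{1/k}\}+C(\delta\Delta_0)^{1/k},$$
where $C$ does not depend on $\delta$. Both claims now follow from (5.3), (5.4) and (5.6), choosing $\delta$ small after $\eta$. ∎

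### 5.3 A supersolution for $p=k$

**Lemma 5.4.** Let $p=k$ and $d\ge(1+\varepsilon)d_*$. Fix $\eta\in(0,1/4)$ and put $\mu:=(1+2\eta)d$. Then w.p.p. there is a vector $w\ge\mathbf1$ such that
$$P_v(w)\le\mu w_v^{k-1}\quad\text{for all }v,$$
and $\|w\|_{(t)}\le2$ for each fixed $t$ and all large $n$.

*Proof.* If $d>\log^4n$, take $w=\mathbf1$. Otherwise, starting from $\mathbf1$, iterate
$$w_v\longmapsto\max\{1,(P_v(w)/\mu)^{1/(k-1)}\}\qquad(v\in B_R),$$
keeping $w_v=1$ outside $B_R$. The constant $R$ is chosen below. The iterates increase, so each satisfies
$$\mu w_v^{k-1}\le P_v(w)\qquad\text{whenever }w_v>1.\tag{5.7}$$

*The iterates are bounded.* Fix a cluster $\mathcal C$ and let $u:=(w-\mathbf1)1_{\mathcal C}$. An edge meeting $\mathcal C$ meets no other cluster. Multiplying (5.7) by $u_v$ and summing gives
$$\mu\sum_{i=1}^k\sum_vu_v^i\le\sum_{i=1}^{k-1}i\sum_{e\in H}\ \sum_{J\subseteq e,\,|J|=i}u^J+kP(u).$$
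The last term is at most $(1-\varepsilon_1)d\sum_vu_v^k$, by (5.5).

Consider first the edges avoiding $B$. Their contribution for $i=1$ is at most $\mu\sum_vu_v$. For $i\ge2$, bound $u^J$ by the average of $(u_au_b)^{i/2}$ over pairs in $J$. Lemma 5.1(b) then bounds their contribution by $C\sqrt d\sum_vu_v^i\le\mu\sum_vu_v^i$.

The edges meeting $B$ lie inside $B_1$. Bounding their terms by AM–GM, we conclude that
$$\varepsilon_1d\sum_vu_v^k\le C\Delta\sum_{v\in\mathcal C\cap B_1}(1+u_v^{k-1}).$$
By Lemma 5.2, $|\mathcal C\cap B_1|\le k\Delta\log n$. Hölder's inequality gives $\sum_vu_v^k\le(\log n)^a$, with $a$ depending only on $k$.

The iterates therefore converge. The limit $w$ satisfies (5.7), and it satisfies the required inequality on $B_R$. The moment bound holds because $|B_R|/n$ decays faster than every power of $\log n$.

*The limit is close to $1$ at distance $R$.* Put $Y:=(w^{k-1}-\mathbf1)1_{\mathcal C}$. For $v\in\mathcal C\setminus B$ we have $d_v\le\mu$, so (5.7) and AM–GM give $\mu Y_v\le(AY)_v/(k-1)$. Let $Y^i$ be the restriction of $Y$ to vertices at distance at least $i$ from $B$. Lemma 5.1(b) gives
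$$\|Y^1\|_2\le Cd^{-1/2}\|Y^1\|_2+C\Delta\|Y1_B\|_2,\qquad\|Y^{i+1}\|_2\le Cd^{-1/2}\|Y^i\|_2\quad(i\ge1).$$
Hence $\|Y^R\|_2\le(\log n)^{a'}(Cd^{-1/2})^{R-1}$, with $a'$ depending only on $k$. Since $d\ge(\log n)^{1/(k+1)}$, this is $o(1)$ for a large fixed $R$. Thus $P_v(w)\le(1+o(1))d_v\le\mu$ for $v\notin B_R$. ∎

### 5.4 Moments for $p=k$

Fix $s\ge2$. Choose $\eta$ so small that
$$(1+3\eta)\Big(1-\frac{\varepsilon_1}{k-1}\Big)^{2/s}<1,$$
and take $w$ from Lemma 5.4. Define
$$G(v,u):=\frac1{(k-1)\mu w_v^k}\sum_{e\supseteq\{u,v\}}w^e\quad(u\ne v),\qquad G(v,v):=0.$$
This kernel is substochastic, and it is self-adjoint for the measure $\nu(v):=w_v^k$. For a maximizer $x$, put $Z:=(x/w)^{k-1}$. By (4.1) and AM–GM,
$$Z\le(\mu/\bar\lambda)\,GZ\le(1+3\eta)GZ.\tag{5.8}$$

We use Kober's inequality [Kob58], which states that for nonnegative $g_1,\dots,g_k$,
$$\sum_{u\ne v}g_ug_v\le(k-2)\sum_vg_v^2+k\Big(\prod_vg_v\Big)^{2/k}.$$
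Let $g\ge0$ be supported on a set $S$ with $|S|\le\delta_1n$. Applying this inequality on each edge, and then (5.5), gives
$$\langle g,Gg\rangle_\nu\le\frac{k-2}{k-1}\|g\|_{L^2(\nu)}^2+\frac{kP(wg^{2/k})}{(k-1)\mu}\le\Big(1-\frac{\varepsilon_1}{k-1}\Big)\|g\|_{L^2(\nu)}^2.$$
By the Riesz–Thorin theorem, the restriction of $G$ to $S$ has norm at most $(1-\varepsilon_1/(k-1))^{2/s}$ on $L^s(\nu)$.

Take $S:=\{v:x_v^k>1/\delta_1\}$. Then $|S|\le\delta_1n$, and $Z\le C$ outside $S$. So (5.8) yields
$$\|Z1_S\|_{L^s(\nu)}\le(1-c)\|Z1_S\|_{L^s(\nu)}+Cn^{1/s}.$$
Hence $\|Z\|_{(s)}\le C$. By Cauchy–Schwarz and the moment bounds on $w$, we get $\|x\|_{((k-1)s/2)}\le C$.

Since $s$ is arbitrary, Lemma 4.2 applies. The exponent in the failure probability comes from Lemmas 4.1 and 5.2 and from (5.5), so it does not depend on $s$.

### 5.5 The $\ell_\infty$-bound

Let $d\ge\log^4n$ and put $\zeta:=\sqrt{\log n/d}$. Whp,
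$$\max_v|d_v-d|\le C\zeta d,\qquad\|A-\mathbb EA\|_{2\to2}\le C\zeta d.\tag{5.9}$$
The first bound is Chernoff's. The second is the matrix Bernstein inequality [Tro12]: for a sum $X$ of independent centered symmetric matrices of norm at most $L$,
$$\mathbb P(\|X\|\ge t)\le2n\exp\Big(-\frac{t^2}{2\|\mathbb EX^2\|+2Lt/3}\Big).$$
Here $L\le k$ and $\|\mathbb EX^2\|\le k^2d$.

It follows that the stochastic matrix $Q_{vu}:=A_{vu}/((k-1)d_v)$ has all nontrivial eigenvalues $o(1)$. In particular, $H$ is connected.

For $p\ge k$ we have $\bar\lambda=d(1+O(\zeta))$, and every maximizer is positive. Indeed, otherwise some edge has $i$ zero coordinates with $1\le i<k$. Raising these to a small value $z$ gains order $z^i$ at a cost of order $z^p$.

For $p>k$, argue as in [DMR]. Equation (4.1) at the largest and smallest coordinates gives $(\max x)^{p-k}\le1+C\zeta$ and $(\min x)^{p-k}\ge1-C\zeta$.

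For $p=k$, AM–GM in (4.1) gives
$$x^{k-1}\le(1+C\zeta)Qx^{k-1},\qquad\log x\ge Q\log x-C\zeta .$$
Iterate $t=\lceil\log n\rceil$ times. Then $t\zeta\to0$, and all entries of $Q^t$ are $(1+o(1))/n$. The first inequality gives $\max x\le1+o(1)$. Hence all but $o(n)$ entries of $x$ are $1+o(1)$. With $L:=-\min_v\log x_v\ge0$, the second inequality now gives $L\le o(1)+o(1)L$. This proves Theorem 2.2(a) for $p\ge k$.

## 6 The maximizer for $p<k$

Let $d\ge C_0d_*$ and put $U:=dn^{1-k/p}\ge1$. Since $d\ge n^c$, all degrees are $(1+O(n^{-c}))d$ with probability $1-O(n^{-1})$. We assume this and Lemma 4.1. Put
$$j:=\lfloor k/p\rfloor,\qquad r_0:=k-j.$$
Then $r_0\ge k-k/p>p-1$.

If $r_0<p$, then $jr_0<k=j+r_0$, so $j=1$ or $r_0=1$. Thus $r_0<p$ exactly when $p>k-1$ or $p\le k/(k-1)$.

### 6.1 Edge counts at all scales

For sorted sizes $s_1\le\dots\le s_k$, define
$$\tau_0:=s_1,\qquad\tau_l:=\min\{E_l,s_{l+1}\}\quad(1\le l<k),\qquad\tau:=\max_l\tau_l.$$
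Note that $\tau$ is nondecreasing in each size. Apply Lemma 4.1(b) at the last index $l$ with $E_l\ge s_l$ and at the next index, omitting whichever does not exist. This gives
$$e(S_1,\dots,S_k)\le C\log n\,(q\,s_1\cdots s_k+\tau).\tag{6.1}$$

**Lemma 6.1.** For $0\le l<k$,
$$\tau_l\le CU\,(s_1\cdots s_l\,s_{l+1}^{k-l})^{1/p}.\tag{6.2}$$
Moreover, for fixed $\gamma>0$, we have $\tau\le n^{-c}U(s_1\cdots s_k)^{1/p}$ in each of the following cases:

(i) $d\ge n^\gamma d_*$; (ii) $s_j\ge n^\gamma$; (iii) $s_k=n$.

In case (iii), $c$ depends only on $k$ and $p$.

*Proof.* Write $r:=k-l$, $s:=s_{l+1}$, $\Pi:=s_1\cdots s_l$ and $V:=\tau_l/(\Pi s^r)^{1/p}$. We use $\min\{a,b\}\le a^\theta b^{1-\theta}$ for $\theta\in[0,1]$.

If $r\ge p$, then
$$V\le s^{1-r/p}\Pi^{-1/p}\le1.\tag{6.3}$$

If $p-1<r<p$, take $\theta=1-r/p$ to get
$$V\le D_l^{1-r/p}\,\Pi^{1-(r+1)/p},\qquad D_l^{1-r/p}\le C(d_*/d)^{r/p}U.\tag{6.4}$$
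To check the second inequality, note that $D_l^{1-r/p}/U$ is proportional to $d^{-r/p}$. For $r=1$, it is of order one at $d=n^{(k-1)(2-p)}$. For $r=k-1$, it is of order one at $d=n^{(k-p)/(k-1)}$. For $2\le r\le k-2$, we have $k/p<k/r\le l$, so it is $O(1)$ at $d=n^{k/p-1}$.

For every $l\ge1$, the choice $\theta=1/p$ gives
$$V\le D_l^{1/p}s^{1-(r+1)/p}\le C\,U^{1/p}\,n^{-(1-1/p)(k/p-1)}\,(s/n)^{1-(r+1)/p}.\tag{6.5}$$
If $r\le p-1$, this is at most $n^{-c}U$. These three cases prove (6.2), and they also prove (i).

For (ii), if $l\ge j$, then $\Pi\ge n^\gamma$, and the same three bounds suffice. If $l<j$, then $r>p$ and
$$\frac{\tau_l}{(s_1\cdots s_k)^{1/p}}\le s^{1-(r-1)/p}s_j^{-1/p}\le s_j^{-c}.$$

For (iii), fix a small $\gamma_0=\gamma_0(k,p)>0$. If $s\ge n^{1-\gamma_0}$, use (6.5), or (6.3) when $l=0$. Otherwise, $s_1\cdots s_k\ge n^{\gamma_0}\Pi s^r$, and (6.2) suffices. ∎

### 6.2 Excluding localized competitors

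Let $T(y^1,\dots,y^k)$ be the sum of $y^1_{v_1}\cdots y^k_{v_k}$ over ordered edges. We estimate it by a dyadic decomposition, as in the method of Kahn and Szemerédi [FKS89].

For $y\ge0$ and $0\le a\le\log_2n$, let $t_a$ be the $2^a$-th largest entry of $y$. Let $S_a$ index its $\min\{2^{a+1},n\}$ largest entries, and put $\alpha_a:=t_a|S_a|^{1/p}$. Then
$$y\le\sum_at_a1_{S_a},\qquad\sum_a\alpha_a^p\le C\|y\|_p^p,\qquad\sum_at_a|S_a|\le C\|y\|_1.\tag{6.6}$$

**Proposition 6.2.** If $C_0$ is large enough, then w.p.p. $\bar\lambda=(1+O(n^{-c}))d$ and every maximizer satisfies $\|x\|_{(1)}\ge1-n^{-c}$.

*Proof.* Let $K:=n^\beta$ for a small $\beta>0$. Put $y:=x1\{x>K\}$ and $b:=x-y$. Then
$$P(x)\le P(b)+P(y)+C\,T(y,b,x,\dots,x).$$
Lemma 4.1(a) gives $\frac knP(b)\le d\|b\|_{(1)}^k+n^{-c}d$ if $\beta$ is small.

Expand the other two terms using (6.6). Wherever we apply (6.1), its first term contributes in total at most
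$$C\log n\cdot q\|y\|_1\|x\|_1^{k-1}\le C\log n\cdot K^{1-p}nd\le n^{1-c}d.$$

In the mixed term, every height of $b$ is at most $K$. Increase the corresponding size to $n$ inside $\tau$ and apply Lemma 6.1(iii). The total contribution is at most $C(\log n)^{k+1}Kn^{1-c}d$. This is at most $n^{1-c'}d$ for small $\beta$.

It remains to bound $P(y)$. At $d=d_*$ we have $D_{j+1}\le n^{-c}$, as one checks in each row of the table. So we can fix $\gamma=\gamma(k,p)>0$ with $D_{j+1}n^{j\gamma}\le n^{-\gamma}$ whenever $d\le n^\gamma d_*$. By Lemma 6.1(i) and (ii), all terms together contribute at most $n^{1-c}d$, except those for which
$$d\le n^\gamma d_*\quad\text{and}\quad s_j\le n^\gamma.$$

For these terms, write $\Pi:=s_1\cdots s_j$ and $s:=s_{j+1}$. The second part of Lemma 4.1(b), together with the definition of $\Delta_j$, gives
$$\frac{e(S_1,\dots,S_k)}{(s_1\cdots s_k)^{1/p}}\le C\,\frac{\min\{s,\Delta_j\Pi\}}{\Pi^{1/p}s^{r_0/p}}\prod_{i>j+1}\Big(\frac s{s_i}\Big)^{1/p}.\tag{6.7}$$
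We multiply this by the product of the $k$ corresponding $\alpha$'s and sum over scales. There are three cases.

- If $r_0>p$, bound the minimum by $s$. The right side of (6.7) is then geometrically summable over all scales.
- If $r_0=p$, the same holds except for a common translation of the last $p$ scales. Bound the product of these $p$ factors $\alpha$ by the sum of their $p$-th powers, and use (6.6).
- If $r_0<p$, summing over $s$ gives $C\Delta_j^{1-r_0/p}\Pi^{1-(r_0+1)/p}$. This is summable over $s_1,\dots,s_j$, since $r_0>p-1$.

Thus these terms contribute at most $C\Lambda\|y\|_p^k$, where $\Lambda:=\Delta_j^{(1-r_0/p)_+}$.

We claim that, with probability $1-O(n^{-1})$, the ratio $\Lambda/U$ is as small as we wish when $C_0$ is large.

- If $r_0\ge p$, then $\Lambda=1$ and $U\ge C_0$.
- If $p>k-1$ or $p<k/(k-1)$, then $D_j\ge n^c$. Hence $\Delta_j\le CD_j$, and (6.4) applies.
- If $p=k/(k-1)$, then $D_j\asymp U\ge C_0\ell_n^{1/k}$ and $\Lambda=\Delta_j^{1/k}$. By (4.2), $\Delta_j\le C\ell_n$ if $U\le\sqrt{\log n}$, and $\Delta_j\le C(U+\log n)$ otherwise.

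Put $a:=\|y\|_{(p)}^p$. Then $\|b\|_{(1)}^k\le(1-a)^{k/p}\le1-a$ and $a^{k/p}\le a$. We have shown that
$$1-n^{-c}\le\frac{\bar\lambda}d\le\|b\|_{(1)}^k+\frac a2+n^{-c}\le1-\frac a2+n^{-c}.$$
Hence $a\le4n^{-c}$, and both conclusions follow. ∎

### 6.3 The $\ell_\infty$-bound

We now iterate over level sets, in the manner of De Giorgi. Fix a small $\eta>0$, and define
$$K_0:=1+\eta,\qquad K_{i+1}^{p-1}:=(1+\eta)K_i^{k-1}.$$
Let $W_i:=\{v:x_v>K_i\}$ and $\Phi_i:=\sum_{v\in W_i}x_v^p$. By Proposition 6.2 and (4.3), $\Phi_0\le C_\eta n^{1-c}$.

Take $v\in W_{i+1}$. The edges at $v$ with no other vertex in $W_i$ contribute at most
$$d_vK_i^{k-1}\le d_vx_v^{p-1}/(1+\eta)$$
to (4.1). Subtract this contribution, multiply by $x_v$, and sum over $v\in W_{i+1}$. With $y:=x1_{W_i}$, we obtain
$$d\,\Phi_{i+1}\le C_\eta\sum_{h=2}^kT(\underbrace{y,\dots,y}_h,\mathbf1,\dots,\mathbf1).$$

Expand the copies of $y$ by (6.6) and apply (6.1). The first $h$ sizes are at most $2\Phi_i$, and the others equal $n$. For $l\ge h$ we have $\tau_l\le E_l=qs_1\cdots s_k$. For $l<h$ we use (6.2). Since $\|y\|_1\le\Phi_i$, the $h$-th term is at most
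$$C(\log n)^{k+1}\big(qn^{k-h}\Phi_i^h+U\Phi_i^{k/p}\big)\le C(\log n)^{k+1}d\,\Phi_i\Big[\Big(\frac{\Phi_i}n\Big)^{h-1}+\Big(\frac{\Phi_i}n\Big)^{k/p-1}\Big].$$
Thus $\Phi_{i+1}\le n^{-c'}\Phi_i$, with $c'$ independent of $\eta$. After a number $I$ of steps that does not depend on $\eta$, we have $\Phi_I<1$. So $W_I$ is empty and $\max x\le K_I=1+O(\eta)$.

For the lower bound, define
$$L_0:=1-\eta,\qquad L_{i+1}^{p-1}:=(1-2\eta)L_i^{k-1},\qquad W_i':=\{v:x_v<L_i\}.$$
Again $|W_0'|\le C_\eta n^{1-c}$. By (4.1), each vertex of $W_{i+1}'$ lies in at least $\eta d$ edges containing another vertex of $W_i'$. Lemma 4.1(b) with $l=2$ gives
$$\eta d\,|W_{i+1}'|\le C\big(D_2|W_{i+1}'||W_i'|+|W_i'|\log n\big).$$
Since $D_2|W_i'|=o(d)$ and $d\ge n^c$, these sets also shrink by a factor $n^{-c'}$ at each step. Hence $\min x\ge1-O(\eta)$. This completes the proof of Theorem 2.2(a). ∎

## 7 Approximating the $p$-spectral radius

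*Proof of (2.2).* Put $\xi:=\mathbf d-\bar d\mathbf1$ and assume (5.9). Consider any $h$ with $\|\mathbf1+h\|_{(p)}=1$ and $\|h\|_\infty=o(1)$. Expanding the constraint and the polynomial gives
$$\sum_vh_v=-(1+o(1))\frac{p-1}2\|h\|_2^2,$$
$$P(\mathbf1+h)=m+\langle\mathbf d,h\rangle+\tfrac12\langle h,Ah\rangle+o(d\|h\|_2^2).$$
We have $\mathbb EA=\frac{(k-1)d}{n-1}(\mathbf1\mathbf1^T-I)$. So the first identity and (5.9) imply $\langle h,Ah\rangle=o(d\|h\|_2^2)$. Consequently,
$$P(\mathbf1+h)=m+\langle\xi,h\rangle-(1+o(1))\frac{(p-1)d}2\|h\|_2^2\le m+(1+o(1))\frac{\|\xi\|_2^2}{2(p-1)d}.\tag{7.1}$$

By Theorem 2.2(a), this upper bound applies to a maximizer. On the other hand, Taylor expansion shows that the first iterate of the power method satisfies
$$\Big\|x^{(1)}-\mathbf1-\frac\xi{(p-1)d}\Big\|_2=o\Big(\frac{\|\xi\|_2}d\Big),\qquad\|x^{(1)}-\mathbf1\|_\infty=o(1).$$
So $x^{(1)}$ attains the bound in (7.1).

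Finally, $\mathbb E\|\xi\|_2^2=(n-k)d(1-q)$. Adding an edge $e$ changes $\|\xi\|_2^2$ by $2\sum_{v\in e}\xi_v+O(1)$. The Efron–Stein inequality therefore gives $\operatorname{Var}\|\xi\|_2^2=O(nd^2)$. Multiplying (7.1) by $k/n$ proves (2.2). ∎

## 8 Asymptotic normality

*Proof of (2.1).* Rare localized maximizers could inflate the variance of $\bar\lambda$, so we first truncate the problem. Let $c_1\in(0,1/4)$ be a valid exponent in Theorem 2.2(a). Put $K:=n^{c_1/(8k)}$ and
$$f(H):=\max\Big\{\frac knP(x):\|x\|_{(p)}=1,\ 0\le x\le K\Big\}.$$
For each $H$, fix an optimizer $x(H)$.

Choose $t>\max\{4k,8k/c_1\}$ and $\eta\in(0,1)$. Outside an event of probability $O(n^{-c_1})$, we have $\|\mathbf d\|_{(2)}\le Cd$, and every maximizer has $\|x-\mathbf1\|_{(t)}\le\eta$. The latter implies $\|x\|_\infty\le K$. On this good event, $f=\bar\lambda$ and $x(H)$ is a maximizer.

Write $\nabla_ef:=f(H+e)-f(H-e)$. Testing each problem with the optimizer of the other gives
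$$\frac kn\,x(H-e)^e\le\nabla_ef\le\frac kn\,x(H+e)^e.$$
The Efron–Stein inequality [BLM13] for independent Bernoulli variables states that $\operatorname{Var}F\le q(1-q)\sum_e\mathbb E(\nabla_eF)^2$. Apply it to $F=f-\bar d$. Writing $x=x(H)$, we get
$$\operatorname{Var}(f-\bar d)\le\frac{2k^2}{n^2}\,\mathbb E\Big[q\sum_{e\notin H}(x^e-1)^2+\sum_{e\in H}(x^e-1)^2\Big]\le\frac C{n^2}\,\mathbb E\sum_v(d+d_v)g(x_v),$$
where $g(z):=(z-1)^2+(z-1)^{2k}$.

By Cauchy–Schwarz, the good event contributes at most $C\eta^2d/n$. Its complement contributes at most $CK^{2k}n^{-c_1/2}d/n=o(d/n)$. Since $\eta$ is arbitrary, $\operatorname{Var}(f-\bar d)=o(\sigma_n^2)$. Therefore
$$\bar\lambda-\mathbb Ef=\bar d-d+o_{\mathbb P}(\sigma_n).$$

Now $\bar d=km/n$ has variance $\sigma_n^2$, and $m$ is binomial with diverging variance. This proves (2.1) with centering $\mathbb Ef$. Every median of $\bar\lambda$ is then $\mathbb Ef+o(\sigma_n)$. The last assertion of Theorem 2.3 follows from (2.2), since $\sigma_n$ is bounded below when $d\ge cn$. ∎

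## 9 Below the threshold

*Proof of Theorem 2.2(b).* For $p=k$, the bound $\bar\lambda\ge(1+c)d$ follows from $\rho\ge\Delta^{1/k}$, (5.3) and (5.4).

Let $p<k$, and again write $U:=dn^{1-k/p}$. A single edge gives $\lambda_p\ge c$. For $l<k$, spread half of the $\ell_p$ mass evenly on an $l$-set of codegree $\Delta_l$. Spread the other half evenly on the remaining vertices of its edges. This gives
$$\lambda_p\ge c\,\Delta_l^{1-(k-l)/p}.$$
Also, $\Delta_l\ge cD_l$ whp, by averaging. Hence $\lambda_p\ge2U$ for large $C_0$, as follows.

- For $k/(k-1)<p\le k-1$, use a single edge.
- For $k-1<p<k$, use $l=1$.
- For $p<k/(k-1)$, use $l=k-1$.
- For $p=k/(k-1)$, a single edge suffices unless $nq\asymp U\ge c$. In that case, take $\lfloor n/(2k)\rfloor$ disjoint $(k-1)$-sets in the first half of $[n]$. Their codegrees into the second half are independent binomials with means bounded below. So $\Delta_{k-1}\ge c\ell_n$ whp, and $l=k-1$ suffices.

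It remains to separate $x$ from $\mathbf1$. For nonnegative unit vectors $y^1,\dots,y^k$ in $\ell_p$, positivity gives
$$T(y^1,\dots,y^k)\le k!\,P\Big(\sum_iy^i\Big)\le C\lambda_p.$$
Telescoping $P(x)-P(\mathbf1)$ therefore gives $\bar\lambda-\bar d\le C\bar\lambda\|x-\mathbf1\|_{(p)}$. Since $\bar d=(1+o_{\mathbb P}(1))d$ and $\bar\lambda\ge(1+c)d$, the claim follows. ∎
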